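\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Randomization and Incentive Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether lotteries belong on the second-best Pareto frontier. Generically, they do not, once at least two players each have a continuum of types. For a residual set of continuous payoffs, every incentive-efficient outcome is pure almost surely. With three or more players, the same holds for generic smooth payoffs. Types may be correlated and values interdependent. We also prove a purification theorem: every Bayesian incentive-compatible outcome is a limit of pure outcomes that are exactly incentive compatible. It holds under every smooth positive prior density, for private values in which types have distinct preferences, and for an open and dense set of general smooth payoffs. Both conclusions fail robustly with one informed player. We apply the results to allocation without transfers, compromise, and multi-good auctions.
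\end{abstract}

\section{Introduction}

When should a group of privately informed people decide by lottery? \citet{ABJS} answer this question for the first best. With a nonatomic prior and generic payoffs, an outcome on the Pareto frontier of all feasible outcomes is pure almost surely. That frontier, however, is often out of reach. A designer who must elicit information chooses among incentive-compatible outcomes, and her benchmark is the \emph{incentive efficiency} of \citet{HM}.

Against this benchmark the case for lotteries looks strong. They screen types that pure outcomes cannot separate, and they can stand in for money. With one informed player, they are strictly valuable on an open set of payoffs (Example~\ref{ex:one}). One might therefore expect randomization to be the normal price of incentives. We show that this expectation fails when several players each have a continuum of types.

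We begin with continuous payoffs. Generically, every incentive-efficient outcome is pure (Theorem~\ref{thm:generic}). The result allows any number $k\geq2$ of players, any finite set of actions, multidimensional and correlated types, and interdependent values. One generic set of payoffs serves all welfare weights at once, including Lipschitz weights that vary with a player's type.

We then turn to given smooth environments. Under a regularity condition, every incentive-compatible outcome is a limit of pure outcomes that satisfy the incentive constraints exactly (Theorem~\ref{thm:purify}). Hence a ban on lotteries does not lower the supremum of any expected-payoff objective. Regularity holds when types have distinct preferences over lotteries, in a Lipschitz sense, whatever the correlation among them. It also holds on an open and dense set of smooth payoffs. Finally, with three or more players, all incentive-efficient outcomes are pure for generic $C^\infty$ payoffs (Theorem~\ref{thm:smooth}).

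The first-best argument counts indifferences against finitely many welfare weights. It does not carry over, for two reasons. The incentive constraints bring infinitely many multipliers, which can create indifferences. Moreover, a perturbation of payoffs moves the constraints along with the objective. Our argument rests on a trade instead. Where the outcome randomizes, two nearby types of one player can exchange probability, contingent on the other players' reports. For suitable payoffs, the exchange benefits both types, tempts no other type, and averages out for everyone else.

Our applications concern allocation without transfers, the choice of a compromise, and the sale of several goods with bounded payments. In each, pure mechanisms approach the second best under every smooth positive prior density.

\paragraph{Related Literature:} The question comes from \citet{ABJS}, whose results do not impose incentive constraints on the benchmark. Their notion of genericity is prevalence. Ours is topological.

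The closest result is due to \citet{CHLS}. They show that every Bayesian incentive-compatible mechanism has an equivalent deterministic one when there are several agents, types are atomless and \emph{independent}, and payoffs are \emph{separable}, that is, finite sums of products of a function of one's own type and a function of the others' types. Lemma~\ref{lem:mutual} below is a version of their mutual purification. Theorem~\ref{thm:purify} dispenses with independence and separability, at the cost of smoothness and regularity. Exact equivalence is then false, so a passage to the limit is unavoidable. Theorems~\ref{thm:generic} and~\ref{thm:smooth} go beyond equivalence: they say that every random outcome is dominated. For the value of lotteries with one agent, see \citet{Strausz}, \citet{MV}, and \citet{KM}. For dominant strategies, see \citet{NP} and \citet{YY}.

Purification in a fixed game goes back to \citet{Harsanyi}, \citet{RR}, and \citet{MW}. Under general correlation, \citet{AKRRW} obtain approximate equilibria. We retain exact incentives by adjusting the mechanism. Several of our devices are borrowed. We create strict incentives through small individual menus, as in \citet{AM}, and we use a form of the jointly controlled lottery \citep{AMa}. We pass from nearly pure to pure outcomes by the Baire category method for differential inclusions; see, for example, \citet{DS}. Example~\ref{ex:zero} adapts an argument of \citet{KNPW}.

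Section~\ref{sec:model} sets up the model. Section~\ref{sec:generic} treats continuous payoffs, Section~\ref{sec:purify} purification, and Section~\ref{sec:smooth} generic smooth payoffs. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:conclusion} lists what remains open. The Appendix contains the remaining proofs.

\section{Model and Notion of Efficiency}\label{sec:model}

There are $k\geq2$ players and a finite set $A$ of at least two actions. Player $i$ privately observes her type $t_i\in T_i=[0,1]^{d_i}$, where $d_i\geq1$. The state $\omega=(t_1,\dots,t_k)\in\Omega=\prod_iT_i$ has a continuous and strictly positive density $f$. Player $i$'s payoffs are given by a bounded measurable map $u_i\colon\Omega\to\R^A$.

We absorb the prior by setting $U_i=fu_i$, and call $U=(U_1,\dots,U_k)$ the \emph{payoff profile}. If $f$ is of class $C^\ell$, then $u\mapsto U$ is a homeomorphism of the space of $C^\ell$ profiles. Genericity of $u$ and of $U$ are thus the same thing. All integrals are with respect to Lebesgue measure, which has the same null sets as the prior.

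An \emph{outcome} is a measurable map $\mu\colon\Omega\to\Delta(A)\subset\R^A$. Outcomes that agree almost everywhere (a.e.) are identified. An outcome is \emph{pure} if a.e.\ it equals one of the unit vectors $\delta_a$, $a\in A$. For bounded measurable $z\colon\Omega\to\R^A$, let
\begin{equation}\label{eq:V}
V_i^z(t,r):=\int_{T_{-i}}z(r,s)\cdot U_i(t,s)\,ds,\qquad t,r\in T_i .
\end{equation}
We write $V_i^{z,U}$ when the profile needs to be displayed. Up to the marginal density of $t$, the number $V_i^\mu(t,r)$ is the expected payoff of type $t$ from reporting $r$.

\begin{definition}
A function $G$ on $T_i\times T_i$ is \textbf{truthful} if $G(t,t)\geq G(t,r)$ for a.e.\ $(t,r)$. An outcome $\mu$ is \textbf{incentive compatible} (IC) if every $V_i^\mu$ is truthful.
\end{definition}

Nonnegative combinations of truthful functions are truthful, and so is any function that does not depend on $r$.

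The null sets in the definition are harmless. Let $U$ be continuous and $\mu$ be IC. The functions $V_i^\mu(\cdot,r)$ are equicontinuous, so $W_i^\mu(t):=\operatorname{ess\,sup}_rV_i^\mu(t,r)$ is continuous. Testing on a countable dense set of types gives, for a.e.\ $r$,
\begin{equation}\label{eq:envelope}
V_i^\mu(\cdot,r)\leq W_i^\mu\ \text{ on all of }T_i,\qquad V_i^\mu(r,r)=W_i^\mu(r).
\end{equation}
Thus, after deleting a null set of types and reports, every incentive constraint holds.

\begin{definition}
An IC outcome is \textbf{incentive efficient} if no IC outcome gives every player a weakly higher ex-ante payoff and some player a strictly higher one.
\end{definition}

A \emph{weight profile} $\lambda$ consists of Lipschitz functions $\lambda_i\colon T_i\to[0,\infty)$, at least one of which is positive everywhere. An IC outcome is \emph{$\lambda$-optimal} if it maximizes
\[
w_\lambda(\mu,U):=\sum_i\int_{T_i}\lambda_i(t)V_i^\mu(t,t)\,dt=\int_\Omega\mu\cdot\sum_i\lambda_iU_i
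\]
among IC outcomes. Let $\Pi(U,\lambda)$ denote the maximum.

We give outcomes the weak topology, in which $\mu^n\to\mu$ if $\int\mu^n\cdot g\to\int\mu\cdot g$ for all integrable $g$. The set of outcomes is then compact and metrizable. The IC outcomes form a nonempty closed convex subset (Appendix~\ref{app:stable}). Their ex-ante payoffs therefore form a compact convex set. By separation, every incentive-efficient outcome is $\lambda$-optimal for some constant weights $\lambda$.

We measure randomization by
\[
I(\mu):=\int_\Omega\Bigl(1-\sum_{a\in A}\mu_a(\omega)^2\Bigr)d\omega .
\]
This functional is concave and vanishes exactly on pure outcomes. It is upper semicontinuous, since the $L^2$ norm is weakly lower semicontinuous.

Let $\Lambda$ be a set of weight profiles that is compact in the supremum norm. Call $U$ \emph{$(\Lambda,\eps)$-good} if $I(\mu)<\eps$ whenever $\mu$ is $\lambda$-optimal for some $\lambda\in\Lambda$. This property survives perturbations that do not destroy welfare.

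\begin{proposition}\label{prop:stable}
If $U^*$ is $(\Lambda,\eps)$-good, there is $\gamma>0$ such that every profile $U$ satisfying
\begin{equation}\label{eq:close}
\|U-U^*\|_{L^1}\leq\gamma\quad\text{and}\quad\Pi(U,\lambda)\geq\Pi(U^*,\lambda)-\gamma\ \text{ for all }\lambda\in\Lambda
\end{equation}
is $(\Lambda,\eps)$-good.
\end{proposition}

Two examples mark the limits of what can be proved.

\begin{example}[One informed player]\label{ex:one}
For this example only, player 2 has no private information. Player 1's type $t$ is uniform on $[0,1]$, $A=\{a,b,c\}$, and
\[
u_1(t)=\bigl(1,\tfrac{1+2t}{4},0\bigr),\qquad u_2(t)=(0,2t-1,0).
\]
All types rank the actions in the same strict order. A pure IC outcome is therefore constant, and it gives player 2 zero. Now let player 1 choose between $b$ and the even lottery over $a$ and $c$. She takes $b$ when $t>1/2$, and player 2 obtains $1/4$. The gap persists under all small uniform perturbations of payoffs. So, on an open set of profiles, player 2's favorite incentive-efficient outcome is random and cannot be approximated by pure IC outcomes.
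\end{example}

\begin{example}[Pure conflict]\label{ex:zero}
Let $k=2$, $T_1=T_2=[0,1]$, $A=\{a,b\}$, $u_1=(1,0)$, $u_2=(0,1)$, and
\[
f(t,s)=\frac{3}{5-4\cos2\pi(t-s)}=1+2\sum_{n\geq1}2^{-n}\cos2\pi n(t-s).
\]
Both marginals are uniform. Let $x$ be the probability of $a$ under an IC outcome. Integrating player 1's constraints over $(t,r)$ gives $\int xf\geq\int x$. Player 2's constraints give the reverse inequality. Hence almost all constraints bind, and $\int x(r,s)f(t,s)\,ds$ does not depend on $r$. No Fourier coefficient of the kernel vanishes, so $x$ does not depend on player 1's report. By symmetry, $x$ is constant. Payoffs sum to one, so every constant lottery is incentive efficient. Genericity is therefore needed in what follows.
\end{example}

\section{Necessary Condition for Incentive Efficiency}\label{sec:generic}

A property holds \emph{generically} in a space of payoff profiles if it holds on a residual set, that is, on a set containing a countable intersection of open dense sets. In this section the space is that of continuous profiles, with the supremum norm.

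\begin{theorem}\label{thm:generic}
Let $k\geq2$. For generic continuous payoffs, every weight profile $\lambda$ has a unique $\lambda$-optimal outcome, and that outcome is pure. In particular, every incentive-efficient outcome is pure.
\end{theorem}

We first approximate by finite models. Partition each $T_i$ into finitely many boxes of equal volume, called \emph{cells}. A profile or outcome is a \emph{step} function if it is constant on products of cells.

Suppose $U$ is a step profile and $\mu$ is IC, and let $\bar\mu$ be the average of $\mu$ over products of cells. Then
\begin{equation}\label{eq:average}
\bar\mu\text{ is IC},\qquad w_\lambda(\bar\mu,U)=w_\lambda(\mu,U)\text{ for all }\lambda,\qquad I(\bar\mu)\geq I(\mu).
\end{equation}
Indeed, $V_i^\mu(t,r)=V_i^\mu(r,r)$ when $t$ and $r$ share a cell, so incentive compatibility makes $V_i^\mu(t,t)$ a.e.\ constant on each cell. Also, $V_i^{\bar\mu}(t,r)$ is the mean of $V_i^\mu(t,\cdot)$ over the cell of $r$. These facts give the first two claims. The third is Jensen's inequality.

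\begin{proposition}\label{prop:step}
Let $U^0$ be continuous and $\eta,\eps>0$. There is a step profile $U^*$ with $\|U^*-U^0\|_\infty<\eta$ under which $I(\mu)<\eps$ for every $\lambda$-optimal $\mu$, whenever $\lambda_1>0$ everywhere.
\end{proposition}

\begin{proof}
Start from a step profile within $\eta/2$ of $U^0$. Split each cell $B$ of player 1 into $L$ equal cells $Q$, and let $N$ be the total number of cells $Q$ in $T_1$. Refine the other players' partitions so that $T_{-1}$ consists of $K\geq N$ product cells $P$. Choose $L$ and then $K$ so large that
\[
|A|^2\bigl(1/L+LN/K\bigr)<\eps .
\]
Perturb the vectors $U_1(Q,P)$ by less than $\eta/2$ so that, for all $a\neq b$, any $N$ of the $K$ vectors
\[
\bigl(U_1(Q,P)\cdot(\delta_a-\delta_b)\bigr)_Q\in\R^N
\]
are linearly independent. This only requires avoiding the zeros of finitely many nonzero polynomials. Leave the other players' payoffs unchanged, and call the result $U^*$.

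Let $\mu$ be $\lambda$-optimal. By \eqref{eq:average}, we may assume it is a step outcome for the refined partitions. Fix $B$ and $a\neq b$. Say that $(Q,P)$ is \emph{mixed} if $\mu$ uses both $a$ and $b$ on $Q\times P$.

We claim that for distinct $Q,Q'\subset B$, there are fewer than $N$ cells $P$ at which both $(Q,P)$ and $(Q',P)$ are mixed. Suppose there are $N$ such cells, and put $\chi=\one_Q-\one_{Q'}$. By linear independence, some step function $c$ supported on these $N$ cells satisfies
\[
\int_{T_{-1}}c(s)\,U_1^*(t,s)\cdot(\delta_a-\delta_b)\,ds=\chi(t)\qquad\text{for all }t.
\]
Let $h(r,s)=\chi(r)c(s)(\delta_a-\delta_b)$. Then $V_1^h(t,r)=\chi(t)\chi(r)$, which is truthful. For $j\neq1$ we have $V_j^h=0$, because $U_j^*$ does not vary with $t_1\in B$ and $\int_B\chi=0$. For small $\theta>0$, the outcome $\mu+\theta h$ is therefore feasible and IC. It raises welfare by $\theta\int\lambda_1\chi^2>0$, a contradiction.

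Let $m_P$ be the number of cells $Q\subset B$ with $(Q,P)$ mixed. The claim gives $\sum_P\binom{m_P}{2}\leq N\binom L2$. Since $m\leq1+\binom m2$, we get $\sum_Pm_P\leq K+NL^2$. Mixed pairs thus occupy at most a fraction $1/L+LN/K$ of $B\times T_{-1}$. Summing over $B$ and over pairs of actions, $\mu$ randomizes on a set of measure less than $\eps$.
\end{proof}

An arbitrarily small change in payoffs can destroy an IC outcome, so the return to continuous payoffs needs care. The next proposition, proved in the Appendix, protects the whole frontier at once.

\begin{proposition}\label{prop:robust}
Let $U^0$ be continuous and let $U^*$ be a step profile with $\|U^*-U^0\|_\infty<\eta$. For every compact $\Lambda$ and every $\gamma>0$, there is a nonempty open set of continuous profiles $U$ that satisfy $\|U-U^0\|_\infty<\eta$ and \eqref{eq:close}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
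Let $\Lambda_{i,n}$ be the set of weight profiles with $\lambda_i\geq1$ whose components are $n$-Lipschitz and bounded by $n$. It is compact by the Arzel\`a--Ascoli theorem. Fix $i$ and $n$, and relabel so that $i=1$. Given any ball of continuous profiles, apply Propositions~\ref{prop:step}, \ref{prop:stable} and~\ref{prop:robust}, in that order. They yield a nonempty open subset of the ball on which all profiles are $(\Lambda_{i,n},1/n)$-good. Hence a generic profile is $(\Lambda_{i,n},1/n)$-good for all $i$ and $n$.

Take such a profile. After rescaling, any weight profile $\lambda$ belongs to $\Lambda_{i,n}$ for some $i$ and all large $n$. So every $\lambda$-optimal outcome has $I(\mu)=0$. The average of two distinct optimal outcomes would be optimal and not pure, which gives uniqueness.
\end{proof}

It follows that, generically, the second-best frontier contains no line segment, and each of its points is attained by exactly one IC outcome.

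\section{Purification with Correlated Types}\label{sec:purify}

Theorem~\ref{thm:generic} perturbs all payoffs, so it says nothing about a particular model, such as one with private values. We now give a result that does. In this section $f$ and $u$ are $C^2$. Let $\R_0^A$ be the space of vectors whose coordinates sum to zero.

A \emph{disturbance of size $\delta$} is a list of measurable functions $R_i\colon T_i\times T_i\to\R$ with $\|R_i(\cdot,r)\|_{C^2}\leq\delta$ for a.e.\ $r$. Smoothness is required in the true type only.

\begin{definition}
A $C^2$ profile $U$ is \textbf{regular}, with constant $C$, if for every $\delta\geq0$ and every disturbance $R$ of size $\delta$ there is a measurable $z\colon\Omega\to\R_0^A$ with $\|z\|_\infty\leq C\delta$ such that every $R_i+V_i^z$ is truthful.
\end{definition}

Here is a condition that is easy to check. Let $\bar U_i(t)$ be the projection of $\int U_i(t,s)\,ds$ onto $\R_0^A$. If it is nonzero, $e_i(t)=\bar U_i(t)/|\bar U_i(t)|$ describes the preferences of type $t$ over fixed lotteries. We say that \emph{preferences are separated} if no $\bar U_i(t)$ vanishes and, for some $c>0$,
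\[
|e_i(t)-e_i(r)|\geq c|t-r|\qquad\text{for all }i\text{ and all }t,r\in T_i.
\]
With private values, this condition does not involve the prior.

\begin{proposition}\label{prop:regular}
\begin{enumerate}[label=(\alph*)]
\item If preferences are separated, then $U$ is regular.
\item If $U$ is regular with constant $C$, then all profiles in a $C^2$ neighborhood of $U$ are regular with constant $2C$.
\item For $2\leq\ell\leq\infty$, regular profiles are dense among $C^\ell$ profiles.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:purify}
Let $k\geq2$ and let $U$ be regular.
\begin{enumerate}[label=(\alph*)]
\item Every IC outcome $\mu$ is the limit of pure IC outcomes $\mu^n$. Along the sequence, $W_i^{\mu^n}\to W_i^\mu$ uniformly for every $i$.
\item Let $G(\mu)=(\int\mu\cdot g_1,\dots,\int\mu\cdot g_m)$, where $g_1,\dots,g_m$ are integrable. Every point in the relative interior of $\{G(\mu):\mu\text{ is IC}\}$ is attained exactly by a pure IC outcome.
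\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first repairs small violations of the incentive constraints.

\begin{lemma}\label{lem:repair}
Let $U$ be regular with constant $C$. Let $\nu$ be an outcome, and let $R$ be a disturbance of size $\delta$ such that every $V_i^\nu-R_i$ is truthful. Then some IC outcome $\nu'$ satisfies $\|\nu'-\nu\|_\infty\leq(|A|+2)C\delta$.
\end{lemma}

\begin{proof}
Take $z$ from the definition. Then $V_i^{\nu+z}=(V_i^\nu-R_i)+(R_i+V_i^z)$ is truthful. Adding a constant vector and rescaling preserve this, so we may take $\nu'=(\nu+z+C\delta\one)/(1+C\delta|A|)$.
\end{proof}

For the second lemma, fix an integer $D$ and two scalar coordinates $\xi,\zeta$ of the state that belong to different players. Call a bounded function $h$ on $\Omega$ \emph{silent} if
\[
\int_0^1h\,\xi^n\,d\xi=0\quad\text{and}\quad\int_0^1h\,\zeta^n\,d\zeta=0\qquad\text{a.e., for }n=0,\dots,D.
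\]
Suppose $U_i$ is a polynomial of degree at most $D$ in each coordinate. Then $V_i^h=0$ for every silent $h\colon\Omega\to\R^A$, since \eqref{eq:V} integrates out at least one of $\xi$ and $\zeta$.

Every set $Z\subset\Omega$ of positive measure supports many silent functions. For $\tau>0$ and $0\leq p,q\leq D+1$, let $x_{pq}$ be the vector that raises $\xi$ by $p\tau$ and $\zeta$ by $q\tau$. Translation is continuous in $L^1$, so for small $\tau$ the set
\begin{equation}\label{eq:F}
F:=\{\omega:\omega+x_{pq}\in Z\text{ for all }p,q\}
\end{equation}
has positive measure. Define
\begin{equation}\label{eq:D}
(\mathcal Dg)(\omega):=\sum_{p,q=0}^{D+1}(-1)^{p+q}\binom{D+1}{p}\binom{D+1}{q}g(\omega-x_{pq}).
\end{equation}
If $g$ is bounded and vanishes off $F$, then $\mathcal Dg$ vanishes off $Z$. It is also silent, because differences of order $D+1$ annihilate polynomials of degree at most $D$. The adjoint $\mathcal D^*$ is given by the same formula with $\omega+x_{pq}$. For $n>D$, it maps $(\xi\zeta)^n$ to a nonzero polynomial of degree exactly $n-D-1$ in $\xi$.

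\begin{lemma}\label{lem:mutual}
For every outcome $\mu$ there is a pure outcome $\nu$ such that $\nu-\mu$ is silent.
\end{lemma}

\begin{proof}
The outcomes $\nu$ with $\nu-\mu$ silent form a nonempty compact convex set. Let $\nu$ be an extreme point. If it is not pure, then $Z=\{\nu_a\geq\theta,\ \nu_b\geq\theta\}$ has positive measure for some $a\neq b$ and $\theta>0$. The function $\mathcal D\one_F$ is silent and supported on $Z$. It is nonzero, since its integral against $(\xi\zeta)^{D+1}$ is nonzero. Adding and subtracting a small multiple of $(\mathcal D\one_F)(\delta_a-\delta_b)$ contradicts extremality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:purify}]
(a) Let $\mu$ be IC. Choose polynomial profiles $U^D\to U$ in $C^2$, with $U^D$ of degree at most $D$ in each coordinate. Let $\nu^D$ be the pure outcome from Lemma~\ref{lem:mutual}. Since $\nu^D-\mu$ is orthogonal to all polynomials of degree at most $D$, we have $\nu^D\to\mu$. By silence,
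\[
R_i(t,r):=V_i^{\nu^D}(t,r)-V_i^\mu(t,r)=\int(\nu^D-\mu)(r,s)\cdot(U_i-U_i^D)(t,s)\,ds .
\]
This is a disturbance whose size tends to zero. Lemma~\ref{lem:repair} gives IC outcomes $\mu^D$ with $\|\mu^D-\nu^D\|_\infty\to0$. Hence
\begin{equation}\label{eq:nearly}
\mu^D\to\mu\quad\text{and}\quad I(\mu^D)\to0.
\end{equation}
So each set $\{I<1/n\}$ is dense in the compact metrizable space of IC outcomes. It is also open there, by upper semicontinuity. By Baire's theorem, $\{I=0\}$ is dense.

If IC outcomes $\mu^n$ converge to $\mu$, then $W_i^{\mu^n}\to W_i^\mu$ weakly by \eqref{eq:envelope}. These functions are bounded and equicontinuous, so the convergence is uniform.

(b) Let $\bar g$ be in the relative interior, and let $\mathcal K$ be the compact set of IC outcomes with $G(\mu)=\bar g$. Given $\mu\in\mathcal K$, take $\mu^D$ as in \eqref{eq:nearly}. Put $y_D=G(\mu^D)-\bar g$ and $\theta_D=|y_D|^{1/2}$, so that $\theta_D\to0$. If $y_D=0$, then $\mu^D\in\mathcal K$. Otherwise, for large $D$, some IC outcome $\tilde\mu^D$ has $G(\tilde\mu^D)=\bar g-(1-\theta_D)y_D/\theta_D$. The outcomes $(1-\theta_D)\mu^D+\theta_D\tilde\mu^D$ lie in $\mathcal K$ and still satisfy \eqref{eq:nearly}. Now apply Baire's theorem in $\mathcal K$.
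\end{proof}

Example~\ref{ex:zero} shows that regularity cannot be dropped. To see that (b) can fail on the boundary, add to that example a third action worth $t_i$ to player $i$. Preferences are now separated. Yet the ex-ante action probabilities $(\frac12,\frac12,0)$ are attained only by the constant lottery.

For a designer with her own objective, we obtain generic purity while holding the players' payoffs fixed.

\begin{corollary}\label{cor:designer}
Fix a regular $U$. For generic continuous $g\colon\Omega\to\R^A$, a unique IC outcome maximizes $\int\mu\cdot g$, and it is pure.
\end{corollary}

\section{Incentive Efficiency with Smooth Payoffs}\label{sec:smooth}

The perturbations behind Theorem~\ref{thm:generic} are small but may be steep. With a third player, perturbations with small derivatives of all orders are enough.

\begin{theorem}\label{thm:smooth}
Let $k\geq3$ and $\ell\in\{2,3,\dots,\infty\}$, and let $f$ be $C^\ell$. The conclusion of Theorem~\ref{thm:generic} holds for generic payoffs in the $C^\ell$ topology.
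\end{theorem}

The main step is the following proposition.

\begin{proposition}\label{prop:smooth}
Let $k\geq3$ and $2\leq\ell\leq\infty$. Every nonempty open set of $C^\ell$ profiles contains a regular profile under which every $\lambda$-optimal outcome is pure, whenever $\lambda_1>0$ everywhere.
\end{proposition}

The idea is to let player 1 bet on the reports of players 2 and 3 wherever the outcome randomizes. Each of these reports masks the bet from the other player. The difficulty is that a better deal for one type attracts nearby types, whose own outcomes may not randomize at all. In the Appendix, we price the other players' constraints and show that these types can be accommodated at no cost.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix $i$ and $n$, and relabel so that $i=1$. In a given nonempty open set, take $U^*$ from Proposition~\ref{prop:smooth}. It is $(\Lambda_{1,n},1/n)$-good. If $\mu$ is IC under $U^*$, then $R_j=V_j^{\mu,U}-V_j^{\mu,U^*}$ is a disturbance of size $O(\|U-U^*\|_{C^2})$. By Proposition~\ref{prop:regular}(b) and Lemma~\ref{lem:repair}, every nearby $U$ has an IC outcome within $O(\|U-U^*\|_{C^2})$ of $\mu$, uniformly in $\mu$. So for each $\gamma>0$, condition \eqref{eq:close} holds on a neighborhood of $U^*$. By Proposition~\ref{prop:stable}, the good profiles contain a neighborhood of $U^*$, and hence an open dense set. Conclude as in Theorem~\ref{thm:generic}.
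\end{proof}

\section{Applications}\label{sec:apps}

In each application, values are private and affine in the player's own type:
\[
u_i(t_i)=b_0+\sum_{n=1}^{d_i}t_{in}b_n,\qquad\text{with }\one,b_0,\dots,b_{d_i}\in\R^A\text{ linearly independent}.
\]
Then $e_i(t)$ is the normalized image of $(1,t)$ under an injective linear map, so preferences are separated. Theorem~\ref{thm:purify} and Corollary~\ref{cor:designer} apply under every positive $C^2$ density.

\subsection{Allocation without transfers}

Consider the two-object problem of \citet{Miralles}, with player $i$'s valuations normalized to $(t_i,1-t_i)$ and with correlation allowed. For independent valuations, \citet{ABJS} use the lotteries in the optimal rule to show that it misses the first best. By Theorem~\ref{thm:purify}, lotteries can be removed from any IC rule while changing interim payoffs by arbitrarily little. Removing them in this way neither recovers the loss relative to the first best nor adds appreciably to it. The loss is due to the incentive constraints.

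\subsection{Compromise}

In \citet{BP}, two players have opposite favorites, and each has a private value for a compromise: $u_1=(1,0,t_1)$ and $u_2=(0,1,t_2)$. The probability of one's favorite action is the only available means of payment. Even so, under correlated values, pure IC rules approach every point of the second-best frontier.

\subsection{Selling several goods}

A seller has $d$ goods. There are $k\geq2$ risk-neutral buyers with additive values $t_i\in[0,1]^d$, and payments must lie in $[-M,M]$, where $M>0$. Let an action consist of an assignment and a vector in $\{-M,M\}^k$. Lotteries then generate all admissible expected payments.

Take a revenue-maximizing mechanism subject to incentive compatibility and interim participation. Mix it with a small probability of paying $M$ to everyone, so that participation is uniformly strict. Theorem~\ref{thm:purify}(a) now yields pure mechanisms that satisfy both sets of constraints and whose revenue approaches the optimum. With a single buyer, lotteries can raise revenue strictly \citep{MV}.

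\section{Conclusion}\label{sec:conclusion}

With several players who each have a continuum of types, incentive constraints generically give no reason to randomize. Whatever a lottery accomplishes can be approximated by conditioning on the players' reports, and for generic payoffs some IC outcome does strictly better. The resulting pure mechanisms may depend intricately on those reports, so lotteries can still be attractive for their simplicity.

We have not proved Theorem~\ref{thm:smooth} for exactly two players, although Theorems~\ref{thm:generic} and~\ref{thm:purify} cover that case. We also leave open whether residual sets can be replaced by prevalent ones, and whether the results extend to obedience constraints.

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:stable}}\label{app:stable}

An outcome $\mu$ is IC if and only if
\[
\iint\varphi(t,r)\bigl(V_i^\mu(t,t)-V_i^\mu(t,r)\bigr)\,dt\,dr\geq0
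\]
for all $i$ and all bounded measurable $\varphi\geq0$. By Fubini's theorem, the left side equals $\int\mu\cdot g$, where $g\in L^1$ depends continuously on $U\in L^1$. So if $U^n\to U$ in $L^1$, $\mu^n\to\mu$, and $\mu^n$ is IC under $U^n$, then $\mu$ is IC under $U$. In particular, the IC set is closed. It is convex and contains the constant outcomes.

Suppose the proposition fails for every $\gamma=1/n$. We obtain profiles $U^n$ satisfying \eqref{eq:close}, weights $\lambda^n\in\Lambda$, and outcomes $\mu^n$ that are $\lambda^n$-optimal under $U^n$ and have $I(\mu^n)\geq\eps$. Along a subsequence, $\lambda^n\to\lambda\in\Lambda$ and $\mu^n\to\mu$. Then $\mu$ is IC under $U^*$ and $I(\mu)\geq\eps$. Since $\Pi(U^*,\cdot)$ is continuous,
\[
w_\lambda(\mu,U^*)=\lim_n\Pi(U^n,\lambda^n)\geq\Pi(U^*,\lambda).
\]
Thus $\mu$ is $\lambda$-optimal under $U^*$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:robust}}

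By compactness of $\Lambda$ and \eqref{eq:average}, there are finitely many step outcomes $\mu^1,\dots,\mu^m$, IC under $U^*$, such that
\[
\max_lw_\lambda(\mu^l,U^*)\geq\Pi(U^*,\lambda)-\gamma/2\qquad\text{for all }\lambda\in\Lambda .
\]
We may take them to have full support in every state: start with $\gamma/4$ and mix in a little of the uniform lottery.

\emph{Step 1: strict incentives.} Index players modulo $k$. Split each cell of player $i$ into equal boxes, called \emph{subcells}, one for each function $g_i$ from the cells of player $i-1$ to $\{-1,1\}$. A state then determines a cell $B_i$ and a label $g_i$ for each player. Define
\[
\sigma(\omega):=\prod_{j=1}^kg_{j+1}(B_j)\in\{-1,1\}.
\]
This function has two properties, for each $i$.
\begin{enumerate}[label=(\roman*)]
\item For each $t\in T_i$, the function $\sigma(t,\cdot)$ has mean zero on each product of the others' cells. To see this, flip $g_{i+1}(B_i)$.
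\item If $t$ and $r$ lie in different subcells $(B_i,g_i)\neq(B_i',g_i')$, then $\sigma(t,\cdot)\neq\sigma(r,\cdot)$ on a set of positive measure. Indeed, their product is
\[
g_{i+1}(B_i)\,g_{i+1}(B_i')\,g_i(B_{i-1})\,g_i'(B_{i-1}).
\]
It equals $-1$ for a suitable $g_{i+1}$ if $B_i\neq B_i'$, and for a suitable $B_{i-1}$ otherwise.
\end{enumerate}
Fix $a\neq b$ and let $z=\sigma(\delta_a-\delta_b)$. Set $U_i'=U_i^*+\theta z$ and $\nu^l=\mu^l+\theta z$. Choose $\theta>0$ so small that each $\nu^l$ is an outcome, $\|U'-U^0\|_\infty<\eta$, and $\|U'-U^*\|_{L^1}\leq\gamma/2$. By (i), the cross terms vanish:
\[
V_i^{\nu^l,U'}(t,r)=V_i^{\mu^l,U^*}(t,r)+2\theta^2\int\sigma(t,s)\sigma(r,s)\,ds .
\]
Hence $w_\lambda(\nu^l,U')\geq w_\lambda(\mu^l,U^*)$. View $\nu^l$ as a mechanism whose messages are subcells. By (ii), under $U'$ and against truthful opponents, the true message beats every other message by at least some $\kappa>0$.

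\emph{Step 2: continuous payoffs.} Let $\delta>0$. Choose compact sets $T_i'\subset T_i$ of measure at least $1-\delta$ that avoid the boundaries of subcells. Let $\rho\colon\Omega\to[0,1]$ be continuous, equal to one on $\prod_iT_i'$, and zero on the boundaries of products of subcells. Then $\tilde U=U^0+\rho(U'-U^0)$ is continuous. Let $U$ be any continuous profile with $\|U-\tilde U\|_\infty<\delta$. For small $\delta$, we have $\|U-U^0\|_\infty<\eta$ and $\|U-U^*\|_{L^1}\leq\gamma$.

Consider the mechanism $\nu^l$ under $U$, but replace the message of any type in $T_i'$ by her true subcell. As the prior is absorbed in $U$, this is a game with independent uniform types, finite action sets, and bounded measurable payoffs. Such a game has an equilibrium in behavior strategies \citep[Theorem~1]{MW}.

In that equilibrium, each player's effective message is true outside a set of types of measure at most $\delta$. For a type in $T_i'$, the payoff from each effective message is therefore within $O(\delta)$ of its value in Step~1, where the constant does not depend on $\delta$ or $U$. When $\delta$ is small relative to $\kappa$, these types prefer the truth. The effective messages thus form an equilibrium of the unmodified mechanism. Its outcome is IC under $U$, and its welfare is within $O(\delta)$ of $w_\lambda(\nu^l,U')$, uniformly over $\Lambda$. This holds for every $l$, which gives \eqref{eq:close} for small $\delta$. \qed

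\subsection{Proof of Proposition~\ref{prop:regular}}

We first give a criterion for regularity. Suppose that for each $i$ there are a $C^2$ map $\phi\colon T_i\to\R^m$, a linear space $Y\subset L^\infty(T_i;\R^m)$, and a bounded linear map $z\colon Y\to L^\infty(\Omega;\R_0^A)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $V_i^{z(y)}(t,r)=\phi(t)\cdot y(r)$, and for $j\neq i$, $V_j^{z(y)}$ does not depend on $j$'s report.
\item For every bounded measurable $(p,q)\colon T_i\to\R\times\R^{d_i}$, some $y\in Y$ satisfies $\phi\cdot y=p$ and $\partial_n\phi\cdot y=q_n$ for all $n$, with $\|y\|_\infty\leq C_1\|(p,q)\|_\infty$.
\item Some $y^*\in Y$ satisfies $\phi(t)\cdot(y^*(t)-y^*(r))\geq|t-r|^2$ for all $t,r$.
\end{enumerate}
Then $U$ is regular. Indeed, let $R$ be a disturbance of size $\delta$. By (ii), there is $y$ of norm $O(\delta)$ such that
\[
G(t,r):=R_i(t,r)+\phi(t)\cdot y(r)
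\]
and its gradient in $t$ vanish at $t=r$. Taylor's theorem gives $|G(t,r)|\leq C_2\delta|t-r|^2$. By (iii), $G(t,r)+C_2\delta\,\phi(t)\cdot y^*(r)$ is truthful. Add the corrections $z(y+C_2\delta y^*)$ of all players. By (i), they do not interfere with one another.

\emph{Part (a).} Take $\phi=\bar U_i$, $Y=L^\infty(T_i;\R_0^A)$, and $z(y)(\omega)=y(t_i)$. Property (i) is immediate. Separation makes the derivative of $e_i$ injective, so $\phi,\partial_1\phi,\dots,\partial_{d_i}\phi$ are linearly independent at every point. The minimum-norm solution of the equations in (ii) lies in $\R_0^A$, and it obeys a uniform bound by compactness. For (iii), take a large multiple of $e_i$, since
\[
\phi(t)\cdot(e_i(t)-e_i(r))=\tfrac12|\phi(t)|\,|e_i(t)-e_i(r)|^2.
\]

\emph{Part (b).} If $U'$ is close enough to $U$ in $C^2$, then for every bounded $z$ the disturbance $V^{z,U'}-V^{z,U}$ has size $\|z\|_\infty/(2C)$. Start from a disturbance $R^0$ of size $\delta$. Given $R^n$ of size $2^{-n}\delta$, choose $z^n$ of norm at most $2^{-n}C\delta$ such that $R^n+V^{z^n,U}$ is truthful. Put $R^{n+1}=V^{z^n,U'}-V^{z^n,U}$. Then $z=\sum_nz^n$ has norm at most $2C\delta$, and
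\[
R^0+V^{z,U'}=\sum_{n\geq0}\bigl(R^n+V^{z^n,U}\bigr)
\]
is truthful.

\emph{Part (c).} Polynomials are dense in $C^\ell$, so let $U$ be polynomial, of degree at most $D$ in each coordinate. Index players modulo $k$. Let $g_i(t_{i+1})$ be the vector of the orthonormal Legendre polynomials on $[0,1]$ of degrees $D+1,\dots,D+3d_i+4$, evaluated at the first coordinate of $t_{i+1}$. Let $D'$ be the largest degree used for any player. Let $\mathcal P_i$ be the space of polynomials on $T_i$ of degree at most $D'$ in each coordinate.

Fix $i$, and for $t\in T_i$ put $v(t)=(1,t)/|(1,t)|$. \citet{LL} prove that for any finitely many functions in $L^1[0,1]$, there is a smooth real $\vartheta$ such that all of them are orthogonal to $\cos\vartheta$ and $\sin\vartheta$. After integrating out the other coordinates, we obtain a smooth $\vartheta$, depending on the first coordinate of $t$, such that all components of
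\[
\psi:=(v\cos\vartheta,\ v\sin\vartheta)
\]
are orthogonal to $\mathcal P_i$. Writing $t^n$ for the $n$th coordinate of $t$, define
\[
\chi(t):=\sum_{n=1}^{d_i}\bigl(\exp(t^n)+\exp(2t^n)\bigr),\qquad\phi_i(t):=(1,t,\chi(t),\psi(t))\in\R^{3d_i+4}.
\]
Fix $a\neq b$. We claim that for every $\eta>0$ the profile
\[
U_i':=U_i+\eta\,\bigl(\phi_i(t_i)\cdot g_i(t_{i+1})\bigr)\delta_a,\qquad i=1,\dots,k,
\]
is regular. Let $Y$ consist of the bounded maps whose components are orthogonal to $\mathcal P_i$, and let
\[
z(y):=\eta^{-1}\bigl(y(t_i)\cdot g_i(t_{i+1})\bigr)(\delta_a-\delta_b).
\]

For (i), orthonormality gives $V_i^{z(y),U'}(t,r)=\phi_i(t)\cdot y(r)$. For $j\neq i$, each component of $U_j'$ lies in $\mathcal P_i$ as a function of $t_i$, so $V_j^{z(y),U'}=0$.

For (iii), take a large multiple of $(0,0,0,\psi)\in Y$. Since $v(t)\cdot v(r)>0$ and $v$ has a Lipschitz inverse,
\[
\psi(t)\cdot(\psi(t)-\psi(r))=1-\cos(\vartheta(t)-\vartheta(r))\,v(t)\cdot v(r)\geq1-v(t)\cdot v(r)\geq c|t-r|^2 .
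\]

For (ii), the map $y^0(r)=(p-q\cdot r,\,q,\,0,\,0)$ solves the equations but need not lie in $Y$. The equations continue to hold if we add $\alpha(r)(x(r),0)$, where $\alpha$ is any scalar function and
\[
x(r):=(r\cdot\nabla\chi-\chi,\ -\nabla\chi,\ 1).
\]
The components of $x$ are linearly independent over the polynomials. Indeed, suppose $(P_0,P_1,\dots,P_{d_i},P_*)\cdot x=0$. The coefficients of $\exp(r^n)$ and $\exp(2r^n)$ give $P_0(r^n-1)=P_n$ and $P_0(2r^n-1)=2P_n$. Hence $P_0=P_n=0$, and then $P_*=0$.

Consequently, the linear map that sends a bounded $\alpha$ to the moments of $\alpha x$ against a basis of $\mathcal P_i$ is onto. Its range is finite dimensional, so it has a bounded right inverse. Use this inverse to cancel the moments of $y^0$. This proves (ii), and letting $\eta\to0$ proves density. \qed

\subsection{Proof of Corollary~\ref{cor:designer}}

Fix $\eps>0$. The set of $g$ whose maximizers all satisfy $I<\eps$ is open, by compactness and upper semicontinuity of $I$. We show that it is dense. Given $g$ and $\eta,\delta>0$, Theorem~\ref{thm:purify} provides a pure IC outcome $\nu$ whose value is within $\delta$ of the maximum. Take a continuous outcome $\tilde\nu$ with $\int\nu\cdot\tilde\nu\geq1-\delta$. If $\mu$ is a maximizer for $g+\eta\tilde\nu$, comparison with $\nu$ gives $\int\mu\cdot\tilde\nu\geq1-\delta-\delta/\eta$. Since $|\mu|^2\geq2\mu\cdot\tilde\nu-1$, we get $I(\mu)\leq2(\delta+\delta/\eta)$, which is below $\eps$ for small $\delta$. Intersect over $\eps=1/n$. Uniqueness follows from purity, as before. \qed

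\subsection{Proof of Proposition~\ref{prop:smooth}}

By Proposition~\ref{prop:regular}, the given open set contains a regular polynomial profile. Let $D\geq2$ bound its degree in each coordinate. Let $\Phi_j$ be the space of polynomials on $T_j$ of degree at most $D$ in each coordinate, with the $C^2$ norm. Let $\phi_1,\dots,\phi_N$ be a basis of $\Phi_1$. Write $S=T_{-1}$, and let $\xi$ and $\zeta$ be the first coordinates of $t_2$ and $t_3$.

Choose distinct integers $n(a,m)>D$, for $a\in A$ and $m\leq N$. To player 1's payoff from each action $a$, add
\[
\eta\sum_{m=1}^N\phi_m(t_1)(\xi\zeta)^{n(a,m)}.
\]
For small $\eta>0$, the resulting profile $U$ is regular and lies in the open set. Silent functions $h$ still satisfy $V_j^h=0$ for $j\neq1$. For bounded $y\colon S\to\R^A$, write
\[
v(y):=\int_Sy(s)\cdot U_1(\cdot,s)\,ds\in\Phi_1,
\]
so that $V_1^\mu(\cdot,r)=v(\mu(r,\cdot))$.

Let $\mu$ be $\lambda$-optimal with $\lambda_1>0$, and suppose that it is not pure. Then $Z=\{\mu_a\geq\theta,\ \mu_b\geq\theta\}$ has positive measure for some $a\neq b$ and $\theta>0$. Take $F$ and $\mathcal D$ as in \eqref{eq:F} and \eqref{eq:D}. Denote by $Z_r$ and $F_r$ the sections of $Z$ and $F$ at $t_1=r$.

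\emph{Step 1: silent adjustments.} The polynomials
\[
g_m:=\eta\,\mathcal D^*\bigl[(\xi\zeta)^{n(a,m)}-(\xi\zeta)^{n(b,m)}\bigr],\qquad m=1,\dots,N,
\]
are nonzero and have distinct degrees in $\xi$, so they are linearly independent. Their Gram matrix $M_G$ over any set $G\subset S$ of positive measure is therefore invertible. Let $G\subset F_r$ have positive measure. For $\psi=\sum_mc_m\phi_m$, put
\[
H_G\psi:=\mathcal D\bigl(\one_G\,g^{\top}M_G^{-1}c\bigr)(\delta_a-\delta_b).
\]
This function of $s$ is silent, linear in $\psi$, and supported on $\bigcup_{p,q}(G+x_{pq})\subset Z_r$. Since $\mathcal D^*$ annihilates the original polynomial payoffs,
\[
v(H_G\psi)=\psi .
\]
The matrices $M_{F_r}$ are measurable in $r$. So there is a set $E\subset T_1$ of positive measure on which $F_r$ has positive measure and the operators $H_{F_r}\colon\Phi_1\to L^\infty$ are uniformly bounded.

\emph{Step 2: pricing the other players' constraints.} Let $X$ be the convex set of outcomes $\nu$ for which $V_1^\nu$ is truthful. Let
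\[
\mathcal Vz:=\bigl(r\mapsto V_j^z(\cdot,r)\bigr)_{j\neq1}\in\prod_{j\neq1}L^\infty(T_j;\Phi_j).
\]
For $\nu\in X$, apply Lemma~\ref{lem:repair} with $R_1=0$ and $R_j=V_j^{\nu-\mu}$ for $j\neq1$. Optimality of $\mu$ gives a constant $C$ such that
\[
w_\lambda(\nu,U)-w_\lambda(\mu,U)\leq C\|\mathcal V(\nu-\mu)\|\qquad\text{for all }\nu\in X.
\]
The pairs $(\mathcal V(\nu-\mu),\,w_\lambda(\nu,U)-w_\lambda(\mu,U))$ form a convex set that contains the origin and misses the open convex cone $\{(y,c):c>C\|y\|\}$. Separate the two sets by the Hahn--Banach theorem. The coefficient of $c$ is positive, since $(0,1)$ lies in the cone. Moreover, the other players' welfare is a continuous linear function of $\mathcal V\nu$. We obtain a continuous linear functional $\mathcal L$ such that
\[
\int\lambda_1(t)V_1^{\nu-\mu}(t,t)\,dt+\mathcal L\bigl(\mathcal V(\nu-\mu)\bigr)\leq0\qquad\text{for all }\nu\in X.
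\]

We use the decomposition of \citet{YH}. On a finite measure space, a continuous linear functional on $L^\infty$ is the sum of integration against an $L^1$ function and a singular functional. For the singular part, there are decreasing sets with measures tending to zero such that it annihilates every function that vanishes on one of them.

Apply this to each of the finitely many scalar components of $\mathcal L$. Let $S_n\subset S$ be the set on which some $t_j$ lies in the $n$th exceptional set of one of player $j$'s components. The sets $S_n$ decrease, and their measures tend to zero. Let $\pi_j\in L^1(T_j;\Phi_j^*)$ be the integrable parts, and set
\[
\beta(\omega):=\sum_{j\neq1}\pi_j(t_j)\bigl[U_j(\cdot,t_{-j})\bigr]\in\R^A .
\]
Then $\beta$ is integrable, and $\beta(\cdot,s)$ is a polynomial on $T_1$ for each $s$. If $z$ vanishes on $T_1\times S_n$, then $\mathcal L(\mathcal Vz)=\int\beta\cdot z$. Consequently,
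\begin{equation}\label{eq:lagrange}
\int\lambda_1(t)V_1^{\nu-\mu}(t,t)\,dt+\int\beta\cdot z\leq0
\end{equation}
whenever $\nu=\mu+z+h\in X$, where $h$ is silent and $z$ vanishes on $T_1\times S_n$ for some $n$.

\emph{Step 3: on $E\times S$, the outcome $\mu$ maximizes $\beta$.} Let $\alpha$ be a measurable pure outcome that maximizes $\beta(\omega)\cdot\alpha(\omega)$ in each state. Fix $n$. For $r\in E$, put
\[
z(r,\cdot)=\kappa\,\one_{S\setminus S_n}(\alpha-\mu)(r,\cdot),\qquad h(r,\cdot)=-H_{F_r}v(z(r,\cdot)),
\]
and let both vanish for $r\notin E$. On $Z$, the outcome $\mu+z$ gives each of $a$ and $b$ probability at least $(1-\kappa)\theta$. The function $h$ is supported on $Z$ and is $O(\kappa)$. So $\nu=\mu+z+h$ is an outcome for small $\kappa>0$, and $V_1^\nu=V_1^\mu$. By \eqref{eq:lagrange}, $\int\beta\cdot z\leq0$. The integrand is nonnegative, so it vanishes a.e. Letting $n\to\infty$ shows that a.e.\ on $E\times S$, the outcome $\mu$ uses only actions that maximize $\beta$.

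\emph{Step 4: a type whose outcome can be shared.} For each $s$, the difference of two components of $\beta(\cdot,s)$ either vanishes identically or has a null zero set. By Fubini's theorem, we can pick $r_0\in E$ that satisfies \eqref{eq:envelope} and such that, for a.e.\ $s$:
\begin{itemize}
\item $\mu(r_0,s)$ maximizes $\beta(r_0,s)$; and
\item any two components of $\beta(\cdot,s)$ that agree at $r_0$ agree identically.
\end{itemize}
For such $s$, the lottery $\mu(r_0,s)$ also maximizes $\beta(r,s)$ for all $r$ near $r_0$. Let $B_n$ be the union of $S_n$ and the set of $s$ at which this fails for some $r$ with $|r-r_0|\leq1/n$. These sets are measurable, by continuity in $r$. They decrease, and their measures tend to zero. Fix $n_0$ such that
\[
G:=\{s\in F_{r_0}:s+x_{pq}\notin B_{n_0}\text{ for all }p,q\}
\]
has positive measure. For all $n\geq n_0$, each $H_G\psi$ is supported on $Z_{r_0}\setminus B_n$.

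\emph{Step 5: an improvement.} Write $W=W_1^\mu$ and $v_0=v(\mu(r_0,\cdot))$. For $n\geq n_0$, define
\[
\tilde v(t):=v_0(t)+\tfrac1n\bigl(n^{-2}-|t-r_0|^2\bigr),\qquad J:=\{t\in T_1:\tilde v(t)>W(t)\}.
\]
Then $\tilde v\in\Phi_1$, because $D\geq2$. By \eqref{eq:envelope}, $J$ is a relatively open set that contains $r_0$ and lies within distance $1/n$ of $r_0$.

For $r\in J$, let $y_r$ equal $\mu(r,\cdot)$ on $B_n$ and $\mu(r_0,\cdot)$ off $B_n$, and set
\[
\nu(r,\cdot):=y_r+H_G\bigl(\tilde v-v(y_r)\bigr).
\]
For $r\notin J$, set $\nu(r,\cdot)=\mu(r,\cdot)$. As $n\to\infty$, we have $\tilde v-v(y_r)\to0$ uniformly over $r\in J$. The silent term is supported where $y_r$ gives each of $a$ and $b$ probability at least $\theta$. Hence $\nu$ is an outcome for large $n$.

Under $\nu$, every report in $J$ gives type $t$ the payoff $\tilde v(t)$, and almost every other report gives at most $W(t)$. Truth-telling gives $\max\{\tilde v(t),W(t)\}$ for a.e.\ $t$. So $\nu\in X$, and the first term of \eqref{eq:lagrange} equals $\int_J\lambda_1(\tilde v-W)>0$.

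Finally, $\nu=\mu+z+h$, where $h$ is silent and $z(r,\cdot)=\one_J(r)\,(y_r-\mu(r,\cdot))$. The function $z$ vanishes on $T_1\times S_n$, and $\beta\cdot z\geq0$ by the definition of $B_n$. The left side of \eqref{eq:lagrange} is therefore positive. This contradiction shows that $\mu$ is pure. \qed

\end{document}
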